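\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Lie}[1]{\mathfrak{#1}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Qrank}{\mathop{\mbox{\upshape$\Q$-rank}}}
\newcommand{\Rrank}{\mathop{\mbox{\upshape$\R$-rank}}}
\newcommand{\stage}[2]{\par\medskip\noindent\emph{#1. #2}\ }

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
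\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Reductive subalgebras have $\Q$-forms]{Reductive subalgebras of real simple Lie algebras have $\Q$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if $\Lie h$ is a semisimple (or algebraic reductive) subalgebra of a real simple Lie algebra~$\Lie g$, then $\Lie g$ has a $\Q$-form for which $\Lie h$ is defined over~$\Q$. This contains the theorem of Raghunathan and Witte that real representations have $\Q$-forms. It remains true for semisimple~$\Lie g$ with at most one exceptional simple ideal, but it can fail when there are two. As a consequence, every totally geodesic submanifold without Euclidean factor in an irreducible symmetric space of noncompact type closes up in a noncompact quotient of finite volume.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, Lie algebras and representations have finite dimension. If $\Lie g_\Q$ is a $\Q$-form of a real Lie algebra~$\Lie g$, then a subalgebra~$\Lie h$ is \emph{defined over~$\Q$} if it is spanned by $\Lie h \cap \Lie g_\Q$. D.~Witte \cite{Witte}, extending work of M.~S.~Raghunathan \cite{Rag82} on the compact case, showed that each real semisimple Lie algebra has a $\Q$-form over which all of its real representations can be realized. In particular:

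\begin{rem}
If $\Lie h$ is a semisimple subalgebra of $\Lie{sl}(n,\R)$, then $\Lie h$ is defined over~$\Q$ for some $\Q$-form of $\Lie{sl}(n,\R)$.
\end{rem}

We show that $\Lie{sl}(n,\R)$ can be replaced with any simple Lie algebra. Call a subalgebra of a real semisimple Lie algebra~$\Lie g$ \emph{algebraic reductive} if it is the Lie algebra of a reductive algebraic subgroup of $\Aut \Lie g$. Every semisimple subalgebra has this property.

\begin{thm}[see~\ref{Main}] \label{IntroThm}
Let $\Lie g$ be a real simple Lie algebra or, more generally, a real semisimple Lie algebra with at most one simple ideal of exceptional type. If $\Lie h$ is any algebraic reductive subalgebra, then $\Lie g$ has a $\Q$-form for which $\Lie h$ is defined over~$\Q$.
\end{thm}

The $\Q$-form of~$\Lie h$ that we obtain has the largest possible $\Q$-rank, and has the property in Witte's theorem. Perhaps surprisingly, the restriction on exceptional ideals cannot be removed.

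\begin{thm}[see~\ref{Counter}] \label{IntroCounter}
The compact Lie algebra $\Lie e_8 \oplus \Lie e_8 \oplus \Lie{so}(24)$ has a subalgebra isomorphic to $\Lie{su}(3) \oplus \Lie{so}(5) \oplus \Lie{so}(8)$ that is not defined over~$\Q$ for any $\Q$-form.
\end{thm}

The main reason to construct $\Q$-forms is to construct lattices. The first part of the next result follows from Thm.~\ref{IntroThm}. The second part is easier, because it allows an extension of the ground field.

\begin{cor}[see \S\ref{LatticeSect}] \label{Lattices}
Let $H$ be a connected semisimple subgroup of a connected semisimple Lie group~$G$ with finite center.
\begin{enumerate}
\item \label{Lattices-Q} If $\Lie g$ has at most one simple ideal of exceptional type, then $G$ has an arithmetic lattice~$\Gamma$, such that $\Gamma \cap H$ is a lattice in~$H$ whose $\Q$-rank is $\Rrank H$.
\item \label{Lattices-cocpct} In any case, $G$ has a cocompact arithmetic lattice~$\Gamma$, such that $\Gamma \cap H$ is cocompact in~$H$.
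\end{enumerate}
\end{cor}

Geometrically, let $Y$ be a complete totally geodesic submanifold of a symmetric space~$X$ of noncompact type, and assume that $Y$ has positive dimension and no Euclidean factor. Then $Y$ is an orbit of a noncompact semisimple group of isometries. So $Y$ covers a closed immersed submanifold of some compact quotient of~$X$. If $X$ is irreducible, then $Y$ also covers an immersed submanifold of finite volume in some noncompact quotient of finite volume.

Special cases of Thm.~\ref{IntroThm} are well known. A.~Borel \cite{Borel} proved it when $\Lie h$ is a maximal compact subalgebra, in order to construct compact quotients of symmetric spaces. Witte's theorem was reproved by means of Galois cohomology in \cite{PrasadRap} and \cite{Morris}, and the case where $\Lie g$ is classical can be deduced from it quickly (see \S\ref{ClassicalSect}). For complex simple Lie algebras of rank at most~$8$, W.~de~Graaf \cite{deGraaf} found by computer that each semisimple subalgebra is linearly equivalent to one that is defined, with respect to a Chevalley basis, over a field of degree at most~$2$. His results do not address descent to~$\Q$, or real forms.

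It is easy to see that the pair $(\Lie g,\Lie h)$ is defined over a number field. The descent to~$\Q$ meets two difficulties.
\begin{itemize}
\item The Galois group can move the conjugacy class of an embedding of split Lie algebras, because linearly equivalent embeddings need not be conjugate \cite{Dynkin, Minchenko}. This is the source of Thm.~\ref{IntroCounter}. It also means that the $\Q(i)$-split form of~$\Lie h$ from \cite{Witte} cannot always be used (see~\ref{NeedK}).
\item The automorphism group~$A$ of the pair is usually disconnected. So the obstruction to descent is nonabelian, and it is not automatic that a real form of a rational pair is rational. (See \cite{HLL} for what is known about the surjectivity of $H^1(\Q,A) \to H^1(\R,A)$ for disconnected~$A$.)
\end{itemize}

We borrow from R.~Pink and G.~Prasad (see \cite[\S4]{Witte}) the idea of working with $\Q$-forms that are quasi-split at all primes but one. Such forms are compatible with subgroups of maximal rank (\S\ref{StandardSect}). This reduces the problem to subgroups with trivial centralizer, for which the nonabelian obstruction disappears. Inside an exceptional group, only a few of these subgroups have a field of definition larger than~$\Q$ (\S\ref{TrivialSect}). Each of them determines an imaginary quadratic field, and there is no room in~$E_8$ for two that determine different fields (\S\ref{ExceptionalSect}).

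\section{More precise statement of the main result}

\begin{notation}
Reductive groups are assumed to be connected. Let $F$ be a subfield of~$\C$.
\begin{itemize}
\item An \emph{$F$-form} of a complex reductive group~$H$ is a structure of $F$-group on~$H$. It gives a semilinear action $\gamma \mapsto \gamma_H$ of $\Aut(\C/F)$, and hence an action on the based root datum, called the \emph{$*$-action}. The form is \emph{inner} if the $*$-action is trivial.
\item Two $F$-forms are \emph{conjugate} if an inner automorphism carries one to the other. Quasi-split $F$-forms with the same $*$-action are conjugate.
\item A $\Q$-form of a real group is a $\Q$-form of its complexification that extends to the given real form.
\item For each prime~$\ell$, we identify $\overline{\Q}_\ell$ with~$\C$, so that $\ell$-adic fields are subfields of~$\C$.
\item $K$ is an imaginary quadratic field, and $p$ is a prime that does not split in~$K$.
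\end{itemize}
\end{notation}

\begin{defn} \label{StandardDefn}
A $\Q$-form of a real reductive group~$H$ is \emph{$(K,p)$-standard} (or just \emph{standard}) if
\begin{enumerate} \renewcommand{\theenumi}{\alph{enumi}}
\item \label{Standard-star} its $*$-action factors through $\Gal(K/\Q)$, and
\item it is quasi-split over~$\Q_\ell$, for every prime $\ell \neq p$.
\end{enumerate}
\end{defn}

Since $K$ is imaginary, the $*$-action of a standard form is determined by the real group. The form constructed in \cite{Witte} is $(\Q(i),2)$-standard, and the following is a variant of the results of \cite{Witte} and \cite{PrasadRap}.

\begin{prop}[see \S\ref{StandardSect}] \label{Standard}
Every real reductive group~$H$ has a $(K,p)$-standard $\Q$-form, which is unique up to conjugation by $H(\R)^\circ$. For this form, $\Qrank H = \Rrank H$, and every real representation of~$H$ has a $\Q$-form.
\end{prop}

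In the next two results, $\varphi \colon H \to G$ is a homomorphism of real algebraic groups, $H$~is reductive, and $G$~is adjoint and $\R$-simple.

\begin{prop}[see \S\ref{ClassicalSect}] \label{Classical}
Suppose $G$ is classical. For every $(K,p)$, and every $(K,p)$-standard $\Q$-form of~$H$, there is a $\Q$-form of~$G$ for which $\varphi$ is defined over~$\Q$.
\end{prop}

\begin{thm}[see \S\ref{ExceptionalSect}] \label{Exceptional}
Suppose $G$ is exceptional. Then $(K,p)$ can be chosen so that, for every $(K,p)$-standard $\Q$-form of~$H$, there is a $(K,p)$-standard $\Q$-form of~$G$ for which $\varphi$ is defined over~$\Q$.

If $H_\C$ has no simple factor of type $A_2$, $A_3$, $B_2$, $C_3$, or~$G_2$, then there is a positive integer~$N$, such that $(\Q(\sqrt{-p}),p)$ is a suitable choice for every prime $p \equiv -1 \pmod N$.
\end{thm}

We apply these results to the simple factors of an adjoint group, using the same $\Q$-form of~$H$ for each factor. In case~(b) below, Dirichlet's theorem provides a prime that suits all of the exceptional factors at once.

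\begin{cor} \label{Main}
Let $H$ be a reductive subgroup of a real adjoint semisimple group~$G$. Assume that either
\begin{enumerate} \renewcommand{\theenumi}{\alph{enumi}}
\item at most one $\R$-simple factor of~$G$ is exceptional, or
\item $H_\C$ has no simple factor of type $A_2$, $A_3$, $B_2$, $C_3$, or~$G_2$.
\end{enumerate}
Then $G$ has a $\Q$-form, such that
\begin{enumerate}
\item $H$ is defined over~$\Q$,
\item $\Qrank H = \Rrank H$, and
\item every real representation of~$H$ has a $\Q$-form.
\end{enumerate}
\end{cor}

\section{Preliminaries}

Our global input is the following known fact (cf.\ \cite{BorelHarder, PrasadRap}).

\begin{lem} \label{Kottwitz}
Suppose $L$ is a reductive $\Q$-group whose $*$-action factors through $\Gal(K/\Q)$. Then the map
$$H^1(\Q,L) \to \bigoplus_{v \neq p} H^1(\Q_v,L)$$
is surjective, where $v$ runs over all places other than~$p$. If $L$ is adjoint, then its kernel is trivial.
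\end{lem}

\begin{proof}
Let $\pi$ be the algebraic fundamental group of~$L$, and let $\Gamma$ and~$\Gamma_p$ be the absolute Galois groups of $\Q$ and~$\Q_p$. By \cite[1.2 and 2.6]{Kottwitz} or \cite[\S5]{Borovoi}, there is an exact sequence
$$H^1(\Q,L) \to \bigoplus_v H^1(\Q_v,L) \to (\pi_\Gamma)_{\mathrm{tors}} .$$
The second map is a sum of local maps, and the one at~$p$ is induced by a bijection $H^1(\Q_p,L) \to (\pi_{\Gamma_p})_{\mathrm{tors}}$. Since $p$ does not split in~$K$, we have $\pi_{\Gamma_p} = \pi_\Gamma$. So any family of classes away from~$p$ can be completed, in exactly one way, to a family that comes from a global class. This proves surjectivity. The last assertion now follows from the Hasse principle for adjoint groups \cite[Thm.~6.22]{PR}.
\end{proof}

An irreducible complex representation of a semisimple Lie algebra over~$F$ is \emph{invariant} if its isomorphism class is fixed by $\Aut(\C/F)$.

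\begin{lem}[Tits, Kneser] \label{Tits}
Let $L$ be a semisimple $F$-group, and let $Z$ be the center of its simply connected cover.
\begin{enumerate}
\item \label{Tits-qs} If $L$ is quasi-split, then every invariant irreducible representation of~$\Lie l$ has an $F$-form.
\item \label{Tits-gen} Suppose the group of $\Aut(\C/F)$-invariant characters of~$Z$ is generated by central characters of irreducible representations that have $F$-forms. Then every invariant irreducible representation has an $F$-form. If, in addition, $F$ is an $\ell$-adic field, then $L$ is quasi-split.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t \in H^2(F,Z)$ be the Tits class, which is trivial if $L$ is quasi-split. An invariant irreducible representation with central character~$\chi$ has an $F$-form if and only if $\chi_*(t) = 0$ in the Brauer group \cite[\S\S3--4]{Tits}. This proves everything but the last assertion. For that, local duality shows that $t = 0$. Then $L$ is quasi-split, because $H^1$ of a simply connected group over an $\ell$-adic field is trivial \cite[Thm.~6.4]{PR}.
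\end{proof}

\begin{lem} \label{MultOne}
Suppose
\begin{itemize}
\item $\Lie h \to \Lie l$ is a homomorphism of semisimple Lie algebras over~$F$,
\item $V$ is an invariant irreducible representation of~$\Lie l$, and
\item $U$ is an irreducible representation of~$\Lie h$ that has an $F$-form, and occurs exactly once in~$V$.
\end{itemize}
Then $V$ has an $F$-form.
\end{lem}

\begin{proof}
Since $V$ is invariant, the $F$-algebra~$A$ generated by the image of~$\Lie l$ is an $F$-form of $\End V$. The $\Lie h$-equivariant projection~$e$ onto~$U$ is fixed by $\Aut(\C/F)$, so $e \in A$. Now $eAe$ is an $F$-form of $\End U$ that contains the $F$-algebra generated by the action of~$\Lie h$ on~$U$. The latter is a full matrix algebra over~$F$, so it equals~$eAe$. Hence $eAe$ is split, and therefore so is~$A$.
\end{proof}

\begin{defn}
Following Dynkin's terminology for subalgebras, we call $\psi \colon H \to L$ an \emph{S-homomorphism} if $H$ is complex reductive, $L$~is complex adjoint semisimple, and the centralizer of $\psi(H)$ in~$L$ is trivial.
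\end{defn}

In this case, $\psi(H)$ is adjoint semisimple, and the projection of~$\psi$ to each simple factor of~$L$ is an S-homomorphism.

Given $F$-forms of $H$ and~$L$, and $\gamma \in \Aut(\C/F)$, put ${}^\gamma\psi = \gamma_L \psi \gamma_H^{-1}$. Notice that the $L$-conjugacy class of~${}^\gamma\psi$ depends only on the two $*$-actions, not on the forms themselves.

\begin{lem} \label{Descent}
Let $\psi \colon H \to L$ be an S-homomorphism. Fix an $F$-form of~$H$, and the $*$-action~$\alpha$ of some $F$-form of~$L$. If ${}^\gamma\psi$ is conjugate to~$\psi$ for all $\gamma \in \Aut(\C/F)$, then $L$ has a unique $F$-form with $*$-action~$\alpha$ for which $\psi$ is defined over~$F$.
\end{lem}

\begin{proof}
Choose any $F$-form of~$L$ with $*$-action~$\alpha$. The $L$-orbit of~$d\psi$ in $\Hom(\Lie h,\Lie l)$ is stable under $\Aut(\C/F)$, so it is defined over~$F$. After conjugating, we may assume $\psi$ is defined over the algebraic closure of~$F$. Write $\psi = \Int(a_\gamma) \circ {}^\gamma\psi$. Because the centralizer is trivial, $a_\gamma$ is unique, so $\gamma \mapsto a_\gamma$ is a continuous cocycle. Twisting by it gives the desired form.

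For two such forms, the two actions of~$\gamma$ differ by an inner automorphism that centralizes $\psi(H)$. So they are equal.
\end{proof}

We call this the \emph{induced} form of~$L$. By uniqueness, it is compatible with extensions of~$F$, and conjugate forms of~$H$ induce conjugate forms of~$L$.

\section{Construction of standard $\Q$-forms} \label{StandardSect}

Fix $(K,p)$ throughout this section.

\begin{rem} \label{Isogeny}
A real torus has exactly one standard $\Q$-form. For standard forms, every real homomorphism from a reductive group to a torus is defined over~$\Q$, since $\Aut\C$ acts on characters through complex conjugation. For the same reason, the kernel of a real central isogeny is defined over~$\Q$. Hence, the standard forms of a real reductive group correspond bijectively to those of its adjoint group, and to those of any isogenous real group.
\end{rem}

\begin{lem} \label{Unique}
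Any two standard $\Q$-forms of a real reductive group~$H$ are conjugate under $H(\R)^\circ$.
\end{lem}

\begin{proof}
The two forms have the same $*$-action. So the isomorphisms between them that are trivial on the based root datum form a torsor~$X$, defined over~$\Q$, under the adjoint group. The identity map is a real point of~$X$, and $X(\Q_\ell) \neq \emptyset$ for $\ell \neq p$ because both forms are quasi-split there. By Lem.~\ref{Kottwitz}, $X(\Q) \neq \emptyset$. By real approximation for connected groups \cite[Thm.~7.7]{PR}, some point of $X(\Q)$ is close to the identity. It is conjugation by an element of $H(\R)^\circ$.
\end{proof}

We use the following theorem of P.~Gille \cite{Gille} and M.~S.~Raghunathan \cite{Rag04}. Let $T$ be a maximal torus of a complex adjoint group~$G$, with root system~$\Phi$. Then every continuous action of $\Gal(\overline\Q/\Q)$ on~$\Phi$ arises from some quasi-split $\Q$-form of~$G$ for which $T$ is defined over~$\Q$.

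\begin{prop} \label{MaxRank}
Let $M$ be a reductive subgroup of maximal rank in a real adjoint semisimple group~$G$. Then $M$ has a standard $\Q$-form, and every standard $\Q$-form of~$M$ extends to a standard $\Q$-form of~$G$.
\end{prop}

\begin{proof}
By Lem.~\ref{Unique}, it suffices to find one standard form of~$G$ that restricts to a standard form of~$M$.

Let $\sigma$ be the complex conjugation of~$G_\C$. Choose a Borel subgroup~$B$ of~$M_\C$, a maximal torus $T \subset B$, and $m \in M(\C)$, such that $\Int(m)\sigma$ preserves $B$ and~$T$. Then $\Int(m)\sigma$ acts on the characters of~$T$ by an automorphism~$\theta$ with $\theta^2 = 1$. It preserves the roots of~$G$, of~$M$, and of~$B$.

By the theorem above, $G_\C$ has a quasi-split $\Q$-form~$G^q$, such that $T$ is defined over~$\Q$, and $\Aut\C$ acts on the characters of~$T$ through the map $\Gal(K/\Q) \to \langle\theta\rangle$ that sends the generator to~$\theta$. Then $M$ and~$B$ are defined over~$\Q$, so we obtain a quasi-split form $M^q \subset G^q$. Both $*$-actions factor through $\Gal(K/\Q)$.

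Let $\sigma^q$ be the complex conjugation of~$G^q$. The automorphism $\Int(m)\sigma\sigma^q$ is trivial on~$T$, so it is conjugation by an element of~$T$. Thus $\sigma = \Int(a)\sigma^q$, with $a \in M(\C)$. Since $\sigma^2 = 1$ and $G$ is adjoint, $a$ defines a class in $H^1(\R,M^q)$. By Lem.~\ref{Kottwitz}, this is the image of some $\xi \in H^1(\Q,M^q)$ that is trivial over~$\Q_\ell$ for all $\ell \neq p$.

Twist the pair $(G^q,M^q)$ by~$\xi$. The resulting pair is isomorphic to $(G,M)$ over~$\R$, and to $(G^q,M^q)$ over~$\Q_\ell$ for $\ell \neq p$. The $*$-actions are unchanged. So both of the twisted forms are standard.
\end{proof}

\begin{proof}[\bf Proof of Prop.~\ref{Standard}]
Uniqueness is Lem.~\ref{Unique}. For existence and the rank, Rem.~\ref{Isogeny} allows us to assume that $H$ is adjoint. Apply Prop.~\ref{MaxRank} to the centralizer~$M$ of a maximal $\R$-split torus~$S$. Since $S$ is central in~$M$, and the form of~$M$ is standard, $S$~is $\Q$-split.

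The last assertion is proved by the argument of Pink and Prasad \cite[\S4]{Witte}. Let $V$ be an irreducible $\Q$-representation of~$H$, and let $D = \End_H V$. The center of~$D$ is $\Q$ or~$K$, by \ref{StandardDefn}(\ref{Standard-star}). Also, $D$ splits at every finite place not above~$p$, since $H$ is quasi-split there \cite{Tits}. The local invariants of~$D$ sum to zero, and $K$ has only one place above~$p$. So $D$ is $\Q$, or~$K$, or a quaternion algebra ramified at~$p$ and~$\infty$. In each case $D \otimes \R$ is a division algebra, so $V \otimes \R$ is irreducible. Every irreducible real representation occurs in $\Q[H] \otimes \R$, so it is of this form.
\end{proof}

\section{The classical case} \label{ClassicalSect}

\begin{proof}[\bf Proof of Prop.~\ref{Classical}]
By the classification of real simple Lie algebras, there exist
\begin{itemize}
\item a division algebra $\D \in \{\R,\C,\mathbb H\}$, with an involution~$\tau$ that is either trivial or the usual conjugation,
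\item a $\D$-vector space~$V$, and
\item a real bilinear form~$b$ on~$V$ with $b(dv,w) = b(v,\tau(d)w)$ for $d \in \D$, which is either zero, or nondegenerate and symmetric or skew-symmetric,
\end{itemize}
such that $\Lie g$ is the derived algebra of
$$\{\, x \in \End_\D V \mid b(xv,w) + b(v,xw) = 0 \text{ for all } v,w \,\} .$$
After passing to a finite cover (see~\ref{Isogeny}), we may assume $H$ acts on~$V$.

According as $\D$ is $\R$, $\C$, or~$\mathbb H$, let $\D_\Q$ be $\Q$, $K$, or the quaternion algebra ramified exactly at $p$ and~$\infty$. This defines a standard $\Q$-form of the group~$\D^\times$. Applying Prop.~\ref{Standard} to $H \times \D^\times$, we obtain a $\Q$-form $V_\Q$ of~$V$ that is invariant under both $\Lie h_\Q$ and~$\D_\Q$.

We claim that $V_\Q$ can be chosen so that $b$ is rational. Assume $b \neq 0$. Let $\mathcal B$ be the space of $\Lie h$-invariant bilinear forms that have the same symmetry as~$b$ and the same compatibility with~$\tau$. It is defined over~$\Q$. Let $\mathcal A$ be the algebra of endomorphisms of~$V$ that commute with $\Lie h$ and~$\D$. The elements of~$\mathcal B$ are the forms $b(u\,\cdot\,,\cdot)$ with $u \in \mathcal A$ and $u = u^*$, where $*$ is the adjoint with respect to~$b$. The derivative at~$1$ of the map $g \mapsto g^*g$ is $x \mapsto x + x^*$, which maps onto the self-adjoint elements of~$\mathcal A$. So the $\mathcal A^\times$-orbit of~$b$ is open in~$\mathcal B$, and contains a rational form $b(g\,\cdot\,,g\,\cdot)$. Replacing $V_\Q$ with $gV_\Q$ proves the claim.

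Now $\Lie g \cap \End V_\Q$ is a $\Q$-form of~$\Lie g$ that contains the image of~$\Lie h_\Q$.
\end{proof}

\section{Subgroups with trivial centralizer} \label{TrivialSect}

\begin{defn}
An S-homomorphism $\psi \colon H \to L$ is \emph{$F$-good} if a split $F$-form of~$H$ induces an inner $F$-form of~$L$ (that is, Lem.~\ref{Descent} applies with trivial~$\alpha$), and every irreducible representation of~$\Lie l$ has an $F$-form for this induced form.
\end{defn}

\begin{rem} \label{GoodRem}
\begin{enumerate}
\item If $\psi$ is conjugate to an $F$-homomorphism of split groups, then it is $F$-good.
\item If $\psi$ is $F$-good, then it is good over every extension of~$F$.
\item If the projections of~$\psi$ to the simple factors of~$L$ are $F$-good, then so is~$\psi$.
\item \label{GoodRem-local} If $\psi$ is good over an $\ell$-adic field, then the induced form of~$L$ is split (see~\ref{Tits}(\ref{Tits-gen})).
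\end{enumerate}
\end{rem}

\begin{rem} \label{Natural}
Suppose $\psi$ is an S-homomorphism to a simple classical group~$L$, and let $V$ be the natural representation of~$\Lie l$. Schur's Lemma describes the centralizer of~$\Lie h$, and yields the following. In types $A_n$, $B_n$, and~$C_n$, the $\Lie h$-module~$V$ is irreducible. In type~$D_n$, it is either irreducible, or the orthogonal sum of two nonisomorphic irreducibles of odd dimension. The latter statement applies to each of the three $8$-dimensional representations of~$D_4$, and to the $6$-dimensional representation of $A_3 = D_3$.
\end{rem}

For exceptional groups, we need the classification of maximal subgroups. The following is in \cite{Dynkin}; see also \cite[Thm.~1, Cor.~2, and the tables in Chap.~10]{LS}, and \cite{Minchenko}. Representations are denoted by their dimensions.

\begin{thm}[Dynkin] \label{Dynkin}
Let $L$ be a complex adjoint simple group of exceptional type, and let $M'$ be a maximal connected subgroup that is semisimple, with $2 \le \operatorname{rank} M' < \operatorname{rank} L$. Then $M'$ appears in the following table. For $E_6$ and~$E_7$, the last column gives the restriction of a representation~$V$ of dimension $27$ or~$56$.
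$$\begin{array}{c|l|l}
L & M' & V \\ \hline
F_4 & A_1G_2 & \\ \hline
E_6 & A_2,\ G_2,\ C_4 & \text{irreducible} \\
 & F_4 & 26 + 1 \\
 & A_2G_2 & 3 \otimes 7 + 6^* \otimes 1 \\ \hline
E_7 & A_2 & 28 + 28^* \\
 & A_1A_1 & 7 \otimes 4 + 5 \otimes 2 + 3 \otimes 6 \\
 & A_1G_2 & 4 \otimes 7 + 2 \otimes 14 \\
 & A_1F_4 & 2 \otimes 26 + 4 \otimes 1 \\
 & G_2C_3 & 7 \otimes 6 + 1 \otimes 14 \\ \hline
E_8 & B_2,\ A_1A_2,\ G_2F_4 &
\end{array}$$
Each entry is a single conjugacy class in~$L$, except that $A_2$ and~$G_2$ in~$E_6$ are each a single class under $\Aut L$. For $A_2 \subset E_6$, $A_2 \subset E_7$, and $A_1A_2 \subset E_8$, the normalizer in~$L$ induces an outer automorphism of~$A_2$.
\end{thm}

\begin{prop} \label{Table}
Let $\psi \colon H \to L$ be an S-homomorphism, where $L$ is simple of type $A_n$, $C_n$, $B_n$ with $n \le 4$, $D_n$ with $4 \le n \le 8$, or of exceptional type. Then either $\psi$ is $\Q$-good, or it appears in the following table, and is $K$-good for the indicated field~$K$.
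$$\begin{array}{c|c|l|l}
L & \psi(H) & \text{natural representation} & K \\ \hline
D_4 & A_2 & \text{adjoint} & \Q(\sqrt{-3}) \\
D_5 & B_2 & \text{adjoint} & \Q(i) \\
D_7 & G_2,\ C_3 & \text{irreducible} & \Q(\sqrt{-3}) \\
D_7 & B_2 & \text{irreducible} & \Q(\sqrt{-5}) \\
D_8 & A_3 & \text{adjoint} + \text{trivial} & \Q(i) \\
E_6 & A_2,\ G_2 & \text{irreducible (dimension $27$)} & \text{imaginary quadratic}
\end{array}$$
\end{prop}

\begin{proof}
We may replace $H$ with $\psi(H)$, and we give it a split $\Q$-form. We use induction on $\dim L$.

\stage{Case 1}{Assume $L$ has type $A_n$ or~$C_n$.}
The natural representation is irreducible for~$\Lie h$, and has a $\Q$-form. In type~$C_n$, the invariant symplectic form is unique up to a scalar, so we may take it to be rational. Thus $\psi$ is conjugate to a $\Q$-homomorphism of split groups.

\stage{Case 2}{Assume $L$ has type $B_n$ or~$D_n$.}
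By Rem.~\ref{Natural}, the natural representation~$V$ has one or two irreducible summands. Each has a $\Q$-form with a rational invariant quadratic form, which we are free to rescale. Let $q$ be the sum of these forms. Then $V$ is the orthogonal sum of a hyperbolic space and its zero weight space~$V^0$. Suppose $q$ is split on~$V^0$ over a field~$F$. Then $\psi$ is conjugate, under the full orthogonal group, to an $F$-homomorphism of split groups. Since there are reflections defined over~$F$, we conclude that $\psi$ is $F$-good.

If the zero weight has multiplicity at most~$1$ in each summand, then $q$ can be made split over~$\Q$, by rescaling one summand if there are two.

Otherwise, some summand is a self-dual irreducible representation of dimension at most~$16$ in which the zero weight has multiplicity at least~$2$. For simple Lie algebras, the list of such representations is as follows. We also give the form on the zero weight space, up to a scalar.
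\begin{itemize}
\item The adjoint representations of $A_2$ and~$G_2$, and the $14$-dimensional summand of $\bigwedge^2\C^6$ for~$C_3$. The form is $x^2+xy+y^2$.
\item The adjoint representation of~$B_2$. The form is $x^2+y^2$.
\item The $14$-dimensional summand of $\mathrm{Sym}^2\C^5$ for~$B_2$. The zero weight space consists of the matrices $\mathrm{diag}(x,y,-2x-2y,y,x)$, so the trace form is proportional to $3x^2+4xy+3y^2$.
\item The adjoint representation of~$A_3$.
\end{itemize}
There are no others, since a nontrivial tensor product with this property would have dimension at least $8 \cdot 3$. A summand of even dimension must be all of~$V$, and the binary forms above split over the fields in the table. In the last case, $V$ has dimension~$16$, so we may take $V = \Lie{gl}_4$ with its trace form. Then $q$ is a sum of four squares on~$V^0$, so it splits over~$\Q(i)$.

\stage{Case 3}{Assume $L$ is exceptional, and either $H = L$ or $H$ has rank one.}
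If $H = L$, there is nothing to prove. In rank one, let $(e,h,f)$ be the corresponding $\Lie{sl}_2$-triple in~$\Lie l$. We may conjugate $h$ into a split Cartan subalgebra, where it is rational. The orbit of~$e$ under the centralizer of~$h$ is open in the $2$-eigenspace of~$h$, so we may assume $e$ is rational. Then $f$ is rational too, being determined by $e$ and~$h$. So $\psi$ is $\Q$-good.

\stage{Case 4}{The remaining case.}
Let $M'$ be a maximal connected subgroup of~$L$ that contains~$H$, and let $\iota \colon M' \to L$ be the inclusion. A proper reductive subgroup of maximal rank has nontrivial center, so it cannot contain~$H$. Hence $M'$ is not parabolic, and it must be one of the groups in Thm.~\ref{Dynkin}. It is adjoint, and both $H \to M'$ and~$\iota$ are S-homomorphisms. No simple factor of~$M'$ has type $D_n$ or~$E_6$, so $H \to M'$ is $\Q$-good, by induction. Give $M'$ the induced inner $\Q$-form.

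\stage{Subcase 4.1}{Assume $M'$ is not $A_2$ or $G_2$ in~$E_6$.}
For $\gamma \in \Aut\C$, the image of~${}^\gamma\iota$ is a maximal connected subgroup of the same type as~$M'$. So ${}^\gamma\iota$ is conjugate to $\iota\varepsilon$, for some diagram automorphism~$\varepsilon$ of~$M'$. If $M'$ is $A_1A_1$ or~$A_2G_2$, then $\varepsilon$ is trivial, because $\gamma$ preserves the restriction of~$V$ and the nontrivial diagram automorphism does not. If $M'$ is $A_2$ or~$A_1A_2$, then $\iota\varepsilon$ is conjugate to~$\iota$. In the other cases, $M'$ has no diagram automorphisms.

Thus, Lem.~\ref{Descent} provides an inner $\Q$-form of~$L$ for which $\iota$, and hence~$\psi$, is defined over~$\Q$. For $E_6$ and~$E_7$, the restriction of~$V$ to~$M'$ is multiplicity free, so $V$ has a $\Q$-form (see~\ref{MultOne}). For the other types, the simply connected cover has trivial center. Now Lem.~\ref{Tits}(\ref{Tits-gen}) shows that $\psi$ is $\Q$-good.

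\stage{Subcase 4.2}{Assume $M'$ is $A_2$ or $G_2$ in~$E_6$.}
Since $H$ has rank~$2$ and trivial centralizer, we have $H = M'$. Let $c_H$ and~$c_L$ be Chevalley involutions. By Thm.~\ref{Dynkin}, $\psi c_H$ is conjugate to~$\psi$, and every ${}^\gamma\psi$ is conjugate to $\psi$ or~$c_L\psi$. So the conjugacy class of~$\psi$ is defined over a field of degree at most~$2$.

Some conjugate of~$\psi$ respects the compact real forms, and these differ from the split real forms by $c_H$ and~$c_L$. So complex conjugation sends the class of~$\psi$ to the class of $c_L\psi c_H$, which is the class of~$c_L\psi$. Hence, if the field has degree~$2$, it is imaginary. In any case, the class is defined over an imaginary quadratic field~$K$. Since $V$ is irreducible for~$H$, Lems.~\ref{MultOne} and~\ref{Tits} show that $\psi$ is $K$-good.
\end{proof}

\section{The exceptional case} \label{ExceptionalSect}

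\begin{proof}[\bf Proof of Thm.~\ref{Exceptional}]
Let $M$ be minimal among the reductive $\R$-subgroups of maximal rank in~$G$ that contain $\varphi(H)$. Let $L = M/Z(M)$, and let $\psi \colon H \to L$ be the resulting real homomorphism.

\stage{Step 1}{$\psi$ is an S-homomorphism.}
Suppose the centralizer~$C$ of $\psi(H)$ is nontrivial. If $\dim C > 0$, let $S$ be a maximal $\R$-torus of the reductive group~$C^\circ$. If $C$ is finite, choose $x \neq 1$ in $C(\C)$, and write $\bar x$ for its complex conjugate. Either $\bar x = x$, or $x^{-1}\bar x$ is a nontrivial element that is inverted by complex conjugation. So $C$ has a nontrivial cyclic subgroup~$S$ that is defined over~$\R$.

In both cases, $S$ lies in a maximal torus of~$L_\C$. So the identity component of its centralizer is a proper reductive $\R$-subgroup of maximal rank in~$L$ that contains $\psi(H)$. This contradicts the minimality of~$M$.

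\stage{Step 2}{It suffices to choose $(K,p)$ so that every standard $\Q$-form of~$H$ induces a standard $\Q$-form of~$L$.}
A standard form of~$L$ lifts to a standard form of~$M$, and the map $H \to M/[M,M]$ is automatically defined over~$\Q$ (see~\ref{Isogeny}). Since $M \to L \times M/[M,M]$ is an isogeny, $\varphi \colon H \to M$ is defined over~$\Q$. By Prop.~\ref{MaxRank}, the form of~$M$ extends to a standard form of~$G$.

\stage{Step 3}{Suppose $\psi$ is $K$-good. Then each standard $\Q$-form of~$H$ induces a $\Q$-form of the real group~$L$ that satisfies \ref{StandardDefn}(\ref{Standard-star}). It is split over~$\Q_\ell$ whenever $\ell$ splits in~$K$.}
Let $\alpha$ be the $*$-action of $\Gal(\C/\R) \cong \Gal(K/\Q)$ on the Dynkin diagram of~$L$, regarded as an action of $\Aut\C$. The conjugacy class of~$\psi$ is fixed by $\Aut(\C/K)$, because $\psi$ is $K$-good. It is fixed by complex conjugation, because $\psi$ is real. These generate $\Aut\C$, so Lem.~\ref{Descent} applies. By uniqueness, the induced $\Q$-form extends to the given real form.

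If $\ell$ splits in~$K$, then $H$ is split over~$\Q_\ell$, and $K \subset \Q_\ell$. So $L$ is split over~$\Q_\ell$, by~\ref{GoodRem}(\ref{GoodRem-local}).

\medskip

It remains to choose $(K,p)$ so that $\psi$ is $K$-good, and so that $L$ is quasi-split at each prime $\ell \neq p$ that does not split in~$K$. Prop.~\ref{Table} applies to the projections $\psi_j \colon H_\C \to L_j$ onto the simple factors of~$L_\C$. There are two cases.

\stage{Case 1}{Assume no $\psi_j$ appears in the table of Prop.~\ref{Table}.}
This always holds under the hypothesis in the second paragraph of the theorem.

Here $\psi$ is $\Q$-good. Let $H_0$ be a split $\Q$-form of~$H_\C$, and let $L_0$ be the induced inner $\Q$-form of~$L_\C$. Let $\theta_H$ be the automorphism of~$H_0$ that preserves a pinning and induces the $*$-action of the real group~$H$.

Write $\sigma_H$, $\sigma_L$ for the complex conjugations of $H$,~$L$, and $\sigma_H^0$, $\sigma_L^0$ for those of $H_0$,~$L_0$. Then $\sigma_H = \Int(h)\theta_H\sigma_H^0$, for some $h \in H(\C)$. The automorphism
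$$\theta_L = \Int\bigl(\psi(h)\bigr)^{-1}\sigma_L\sigma_L^0$$
induces the $*$-action of the real group~$L$, and satisfies $\theta_L\psi = \psi\theta_H$. Since $\psi$ is an S-homomorphism, these two properties characterize~$\theta_L$. Therefore $\theta_L$ is a $\Q$-automorphism of~$L_0$, and $\theta_L^2 = 1$.

Choose a multiple~$N$ of~$8$, such that $(L_0,\theta_L)$ extends to a semisimple group scheme with involution over $\Z[1/N]$. Let $p \equiv -1 \pmod N$ be prime, and let $K = \Q(\sqrt{-p})$. Then $p$ is the only prime that ramifies in~$K$, and every prime divisor of~$N$ splits in~$K$.

Twist $H_0$ and~$L_0$ by $K/\Q$, using $\theta_H$ and~$\theta_L$. We obtain a quasi-split form~$H_1$, and the form~$L_1$ that it induces. Let $\ell \neq p$ be a prime that does not split in~$K$. Then $\ell \nmid N$, and $\ell$ is unramified in~$K$. So $L_1$ has a semisimple model over~$\Z_\ell$, and is therefore quasi-split over~$\Q_\ell$. Over~$\Q_\ell$, any standard form of~$H$ is conjugate to~$H_1$, so the form of~$L$ that it induces is conjugate to~$L_1$. This completes Case~1.

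\stage{Case 2}{Assume $\psi_1$ appears in the table of Prop.~\ref{Table}.}
Let $K$ be the field for~$\psi_1$, and let $p$ be a prime that ramifies in~$K$.

Suppose first that $G$ is absolutely simple. Every $L_j$ with $j \neq 1$ is orthogonal to~$L_1$ in the root system of~$G$. If $G$ has type~$F_4$, then $L_1$ has full rank. Otherwise, the root system of~$G$ is contained in~$E_8$, where the roots orthogonal to $D_4$, $D_5$, $E_6$, $D_7$, $D_8$ form systems of type $D_4$, $A_3$, $A_2$, $\emptyset$,~$\emptyset$, respectively. Therefore:
\begin{itemize}
\item each $L_j$ with $j \neq 1$ has type $A_1$, $A_2$, $A_3$, or~$D_4$;
\item if a second $\psi_j$ appears in the table, then $L_1$ and~$L_j$ both have type~$D_4$, so the two fields agree;
\item if some factor has type $A_3$ or~$D_8$, then $K$ is $\Q(\sqrt{-3})$ or~$\Q(i)$, so $p$ is the only ramified prime.
\end{itemize}
In particular, $\psi$ is $K$-good.

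If $G$ is not absolutely simple, then complex conjugation interchanges the two simple factors of~$G_\C$. The argument above applies to the $\psi_j$ that lie in the same factor as~$\psi_1$. The others are their complex conjugates. So $\psi$ is again $K$-good.

Fix a standard form of~$H$, and a prime $\ell \neq p$ that does not split in~$K$. Put $F = \Q_\ell$ and $E = KF$. Let $L'$ be an $F$-simple factor of~$L$. We must show that $L'$ is quasi-split.

If $L'$ is not absolutely simple, then it is the restriction of scalars of an $E$-group. That group is split, because $H$ is split over~$E$ and $\psi$ is $K$-good. So we may assume that $L'$, and hence~$G$, is absolutely simple. The image~$H'$ of~$H$ in~$L'$ is quasi-split over~$F$. Hence, by Lems.~\ref{Tits}(\ref{Tits-qs}) and~\ref{MultOne}:
\begin{equation} \label{Criterion}
\parbox{0.8\textwidth}{an invariant irreducible representation of~$\Lie l'$ has an $F$-form if its restriction to~$\Lie h'$ has an invariant constituent of multiplicity one.}
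\end{equation}
We combine this with Lem.~\ref{Tits}(\ref{Tits-gen}) and Rem.~\ref{Natural}.

\stage{Subcase 2.1}{Assume $L'$ is inner of type $A_n$ or~$E_6$.}
The natural representation is irreducible for~$\Lie h'$. (A factor of type~$E_6$ must be~$L_1$.) So it has an $F$-form, and its central character generates all of the characters of the center.

\stage{Subcase 2.2}{Assume $L'$ is outer of type $A_2$ or~$E_6$.}
The center of the simply connected cover has no nontrivial invariant character, so there is nothing to check.

\stage{Subcase 2.3}{Assume $L'$ has type~$D_4$.}
Each nontrivial invariant character of the center belongs to an invariant $8$-dimensional representation. Its restriction to~$\Lie h'$ is either irreducible or the sum of two irreducibles of odd dimension. Two such summands have different dimensions, so both are invariant, and \eqref{Criterion} applies.

\stage{Subcase 2.4}{Assume $L'$ is outer of type~$A_3$.}
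The only nontrivial invariant character of the center belongs to the $6$-dimensional representation. So \eqref{Criterion} applies, unless the restriction to~$\Lie h'$ is the sum of two $3$-dimensional irreducibles that are interchanged by $\Gal(E/F)$.

In that case, $H' \cong \Res_{E/F}\mathrm{PGL}_2 \cong \mathrm{PSO}(q)$, where $q = \langle 1,-1,1,-d\rangle$ and $K = \Q(\sqrt d)$, with $d \in \{-1,-3\}$. The natural representation of~$\Lie l'$ is irreducible for~$\Lie h'$, so it is the $4$-dimensional representation of $\Lie{so}(q)$. Let $\tilde q$ be the Hermitian form over~$E$ with the same diagonal entries as~$q$. The uniqueness in Lem.~\ref{Descent} shows that $L' \cong \mathrm{PU}(\tilde q)$. Since $E/F$ is unramified and $d$ is a unit, $d$ is a norm from~$E$. So $\tilde q$ is hyperbolic, and $L'$ is quasi-split.

\stage{Subcase 2.5}{Assume $L'$ has type~$D_n$, with $n \in \{5,7,8\}$.}
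Then $L' = L_1$. By \eqref{Criterion}, the natural representation has an $F$-form, so $L' = \mathrm{PSO}(q)$ for a quadratic form~$q$ over~$F$. It suffices to show that the Witt index of~$q$ is at least $n-1$.

If $n$ is $5$ or~$7$, then $H'$ has no diagram automorphisms, so it is split. Its nonzero weight spaces span a hyperbolic subspace of codimension~$2$.

If $n = 8$, then $q$ contains a multiple of the Killing form of~$\Lie h'$. Here $\ell$ is odd and $E/F$ is unramified, so the quasi-split group~$H'$ of type~$A_3$ has a semisimple model over~$\Z_\ell$, whose Killing form is unimodular. A unimodular form of dimension~$15$ over~$\Z_\ell$ has Witt index~$7$.
\end{proof}

\section{Lattices} \label{LatticeSect}

For cocompact lattices, we use a theorem of L.~Moret-Bailly \cite[Thm.~1.3]{MB}. Let $X$ be a smooth, geometrically irreducible variety over a totally real number field~$k$, and, for each real place~$v$, let $\Omega_v$ be a nonempty open subset of $X(k_v)$. Then there exist a totally real finite extension~$F$ of~$k$, and a point of~$X(F)$ that lies in~$\Omega_v$ at every place of~$F$ above~$v$, for every~$v$.

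\begin{proof}[\bf Proof of Cor.~\ref{Lattices}]
(\ref{Lattices-Q}) Give the adjoint group a $\Q$-form as in Cor.~\ref{Main}, and let $\Gamma$ be the preimage in~$G$ of an arithmetic subgroup. Then apply the theorem of Borel and Harish-Chandra \cite[Chap.~4]{PR} to both groups.

(\ref{Lattices-cocpct}) Choose a Cartan involution~$\theta$ of~$\Lie g$ that preserves~$\Lie h$ \cite{Mostow}, and let $n = \dim\Lie g$. Consider triples consisting of a semisimple Lie bracket on~$\C^n$, a semisimple subalgebra, and an automorphism of order at most~$2$ that preserves the subalgebra. They are points of the $\Q$-variety
$$\Hom({\textstyle\bigwedge^2}\C^n,\C^n) \times \mathrm{Grass}(\C^n) \times \mathrm{GL}_n ,$$
and they form countably many $\mathrm{GL}_n(\C)$-orbits. So the orbit~$X$ that corresponds to $(\Lie g_\C,\Lie h_\C,\theta)$ has only countably many conjugates under $\Aut\C$. Hence, its field of definition~$k$ is a number field.

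Every triple $(\Lie g',\Lie h',\theta')$ has a compact real form. Namely, take a maximal compact subgroup of $H'\langle\theta'\rangle$ that contains~$\theta'$, and enlarge it to a maximal compact subgroup of $\Aut\Lie g'$. So each Galois conjugate of~$X$ has a real point, and is therefore stable under complex conjugation. This implies that $k$ is totally real.

Let $\Omega_v$ be the set of points of $X(k_v)$ whose Killing form is negative definite. Moret-Bailly's theorem gives a totally real field $F \subset \R$, and an $F$-form $(\Lie u,\Lie u',\theta)$ of $(\Lie g_\C,\Lie h_\C,\theta)$ that is compact at every real place. We may enlarge~$F$, so that $F \neq \Q$. Choose $a \in F$ that is negative at the given real place and positive at the others. Put
$$\Lie g_F = \Lie u_+ \oplus \sqrt a\,\Lie u_- \quad\text{and}\quad \Lie h_F = \Lie u'_+ \oplus \sqrt a\,\Lie u'_- ,$$
where the subscripts denote the eigenspaces of~$\theta$. Then $\Lie g_F$ is compact at all of the other real places.

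Any two compact real forms of a triple are conjugate by an automorphism of the triple. Indeed, if $\tau$ and~$\tau'$ are their conjugations, then the usual conjugating element is a real power of $(\tau'\tau)^2$, so it preserves the subalgebra and commutes with~$\theta$. One compact form of our triple is the compact dual of~$\Lie g$. Therefore $(\Lie g_F,\Lie h_F)$ is isomorphic to $(\Lie g,\Lie h)$ at the given real place. The corresponding $F$-groups are anisotropic, so their arithmetic subgroups yield cocompact lattices in $G$ and~$H$ \cite[Chap.~4]{PR}.
\end{proof}

\section{Which subalgebras have no $\Q$-form?}

In \S\ref{ExceptionalSect}, an exceptional group could dictate the choice of~$K$. We now show that two exceptional groups can dictate different choices.

The compact Lie algebra~$\Lie e_8$ contains $\Lie{so}(16)$, and therefore contains $\Lie{so}(10) \oplus \Lie{so}(6)$ and $\Lie{so}(8) \oplus \Lie{so}(8)$. With suitable labeling, its complexification decomposes under these subalgebras as
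\begin{align}
&45 \otimes 1 + 1 \otimes 15 + 10 \otimes 6 + 16 \otimes 4 + 16^* \otimes 4^* , \label{D5D3} \\
&28 \otimes 1 + 1 \otimes 28 + 8_v \otimes 8_v + 8_s \otimes 8_s + 8_c \otimes 8_c . \label{D4D4}
\end{align}
Let $\Lie a = \Lie{su}(3)$, $\Lie b = \Lie{so}(5)$, $\Lie d = \Lie{so}(8)$, and $\Lie h = \Lie a \oplus \Lie b \oplus \Lie d$. Define three homomorphisms:
\begin{itemize}
\item $\varphi_1 \colon \Lie h \to \Lie e_8$ maps $\Lie b$ into $\Lie{so}(10)$ by the adjoint representation, maps $\Lie a$ into $\Lie{su}(4) = \Lie{so}(6)$ in the usual way, and is zero on~$\Lie d$;
\item $\varphi_2 \colon \Lie h \to \Lie e_8$ maps $\Lie a$ into the first $\Lie{so}(8)$ by the adjoint representation, identifies $\Lie d$ with the second $\Lie{so}(8)$, and is zero on~$\Lie b$;
\item $\varphi_3 \colon \Lie h \to \Lie{so}(24)$ is the representation $8_v + 8_s + 8_s$ of~$\Lie d$, and is zero on $\Lie a \oplus \Lie b$.
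\end{itemize}

\begin{prop} \label{Counter}
Embed $\Lie h$ in $\Lie g = \Lie e_8 \oplus \Lie e_8 \oplus \Lie{so}(24)$ by $(\varphi_1,\varphi_2,\varphi_3)$. There is no $\Q$-form of~$\Lie g_\C$ for which $\Lie h_\C$ is defined over~$\Q$.
\end{prop}

\begin{proof}
Suppose there is one. All Lie algebras in this proof are complexified. The three simple ideals of~$\Lie h$ are not isomorphic, so each is defined over~$\Q$. The three maps~$\varphi_i$ have different kernels, so each simple ideal of~$\Lie g$ is defined over~$\Q$, and so is each~$\varphi_i$. The $*$-action on~$\Lie a$ is given by the quadratic character of some $\delta \in \Q^\times/\Q^{\times 2}$. We compute~$\delta$ in two ways.

\stage{Step 1}{Let $\Lie s$ be $\Lie a$ or~$\Lie b$. Suppose $\Lie{so}(\Lie s)$ has a $\Q$-form for which the natural representation is invariant and $\operatorname{ad} \colon \Lie s \to \Lie{so}(\Lie s)$ is defined over~$\Q$. Then its $*$-action is given by the character of $-3\delta$ if $\Lie s = \Lie a$, and of~$-1$ if $\Lie s = \Lie b$.}
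One such form is the orthogonal Lie algebra of the Killing form of~$\Lie s_\Q$. For any other, the two actions of $\gamma \in \Aut\C$ differ by an element of the projective orthogonal group that centralizes $\operatorname{ad}\Lie s$. So the forms coincide, by Schur's Lemma. Hence the $*$-action is given by the signed discriminant of the Killing form of~$\Lie s_\Q$.

For the split forms of $\Lie a$ and~$\Lie b$, the Killing form is the sum of a hyperbolic space and a multiple of $x^2+xy+y^2$ or $x^2+y^2$. So the signed discriminants are $-3$ and~$-1$. Twisting by a cocycle multiplies the discriminant by the determinant of the cocycle. Inner automorphisms have determinant~$1$, and the outer automorphism $x \mapsto -x^{\mathsf T}$ of~$\Lie a$ has determinant $(-1)^5 = -1$. This gives the stated values.

\stage{Step 2}{We have $\delta = -1$.}
The representations $45$, $10$, and~$16$ of $\Lie{so}(10)$ have no nonzero $\Lie b$-fixed vectors. (The first is $\bigwedge^2\Lie b$, and the last is irreducible for~$\Lie b$.) By \eqref{D5D3}, the centralizer of $\varphi_1(\Lie b)$ is $\Lie{so}(6)$, whose centralizer is $\Lie{so}(10)$. So both are defined over~$\Q$. By Step~1, the $*$-action on $\Lie{so}(10)$ is given by~$-1$.

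The Galois group permutes the constituents in \eqref{D5D3}, so it interchanges $4$ and~$4^*$ exactly when it interchanges $16$ and~$16^*$. Since $4$ restricts to $3+1$ on~$\Lie a$, the $*$-action on~$\Lie a$ is also given by~$-1$.

\stage{Step 3}{We have $\delta = -3$.}
The natural representation of $\Lie{so}(24)$ is invariant, so the $*$-action on~$\Lie d$ preserves $8_v + 8_s + 8_s$. It is therefore trivial. The first $\Lie{so}(8)$ in \eqref{D4D4} is the centralizer of $\varphi_2(\Lie d)$, so it is defined over~$\Q$, and \eqref{D4D4} shows that its $*$-action is trivial too. By Step~1, $-3\delta$ is a square.

\medskip

Steps 2 and~3 contradict each other.
\end{proof}

\begin{rem} \label{NeedK}
Every standard $\Q$-form of the compact algebra $\Lie{so}(8)$ is inner. So Steps 2 and~3 show that, in Thm.~\ref{Exceptional}, the embedding of $\Lie{su}(3) \oplus \Lie{so}(5)$ in~$\Lie e_8$ requires $K = \Q(i)$, whereas the embedding of $\Lie{su}(3) \oplus \Lie{so}(8)$ requires $K = \Q(\sqrt{-3})$. Thus, no single choice of~$K$ works for all subgroups of~$E_8$.
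\end{rem}

By Cor.~\ref{Main}, any example like Prop.~\ref{Counter} must have at least two exceptional ideals in~$\Lie g$, and an ideal of type $A_2$, $A_3$, $B_2$, $C_3$, or~$G_2$ in~$\Lie h_\C$. We have not attempted to list all such examples.

\end{document}
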